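# Coupling constant $g_{a_0\omega\gamma}$ from light cone QCD sum rules with radiative and complete twist four corrections

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the light cone sum rule for the $a_0\omega\gamma$ vertex with the $O(\alpha_s)$ correction at twist two and all two- and three-particle terms at twist four, both in closed form. We also relate $g_{a_0\omega\gamma}$ to the measured $g_{\omega\pi\gamma}$ through an amplitude that has no twist two part at any order in $\alpha_s$. If $a_0(980)$ dominates the scalar current at low energy, we obtain $g_{a_0\omega\gamma}=1.55\pm0.44$.

QCD sum rules [1] extract hadronic parameters by matching the operator product expansion of a correlation function to its dispersion representation. In the light cone version [2,3] the expansion is ordered by twist, and long distance effects enter through distribution amplitudes. For a real photon these amplitudes have been classified up to twist four by Ball, Braun and Kivel [4].

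Radiative decays of scalar mesons are sensitive to their structure. For $a_0(980)\to\omega\gamma$, a quark loop gives about 125 keV and a kaon loop about 3 keV [5] (see also [6]), while a vector dominance model gives 641 keV [7]. Three-point sum rules gave $g_{a_0\omega\gamma}=0.75\pm0.20$ [8]. Aydin and Yilmaz [9] found $2.57\pm0.21$ from a light cone sum rule, and the approach was then applied to related vertices [10]. The sum rule of [9] is of zeroth order in $\alpha_s$, and it omits photon and gluon emission from the hard quark line. We know of no more complete one for this vertex.

More is known in neighbouring problems. The vector–pseudoscalar correlator with a real photon was calculated at one loop by Wang and Shen [11] and at twist four by Shen et al. [12], for use in a single dispersion relation. Radiative corrections to double spectral densities are available for heavy meson couplings [13]. Chiral constraints on scalar mesons from three-point functions were studied in [14]. The ideas of subtracting correlators of chiral partners and of removing a given twist with chiral currents go back to [15] and [16], respectively.

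In this work we obtain three new results. First, we evaluate the $O(\alpha_s)$ term of the sum rule for an arbitrary twist two amplitude. Second, we show that the whole twist four term reduces to one integral of one three-particle amplitude, in which five of the six standard twist four parameters drop out. Third, we derive a sum rule connecting $g_{a_0\omega\gamma}$ with $g_{\omega\pi\gamma}$.

We start from the correlation function

$$T^\Gamma_\mu=i\int d^4x\,e^{ipx}\langle0|T\{j^\omega_\mu(x)\,j_\Gamma(0)\}|0\rangle_F ,\tag{1}$$

with $j^\omega_\mu=\frac12(\bar u\gamma_\mu u+\bar d\gamma_\mu d)$ and $j_\Gamma=\frac12(\bar u\Gamma u-\bar d\Gamma d)$. The choices $\Gamma=1$ and $\Gamma=i\gamma_5$ interpolate $a_0$ and $\pi^0$. The quarks are massless, and we keep the term linear in the plane wave $F_{\mu\nu}e^{-iqx}$, with $q^2=0$ and the charge $e$ absorbed in $F$. We write

$$Q_1^2=-p^2,\qquad Q_2^2=-(p-q)^2,\qquad \bar u=1-u,\qquad K=-(p-uq)^2=\bar uQ_1^2+uQ_2^2 .$$

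Let $P_{L,R}=(1\mp\gamma_5)/2$ and $\hat F=\sigma^{\alpha\beta}F_{\alpha\beta}$. We split $F=F^L+F^R$ into its parts of definite duality, defined by $\sigma\cdot F^{L,R}=P_{L,R}\hat F\equiv\hat F_{L,R}$. They describe the two photon helicities and satisfy $\not{q}\hat F_{L,R}=\hat F_{L,R}\not{q}=0$. For $\Gamma=P_L$ there are then two invariant amplitudes,

$$T^{P_L}_\mu=-\frac i2(e_u-e_d)\langle\bar qq\rangle\left[\Pi_+F^L_{\mu\nu}+\Pi_-F^R_{\mu\nu}\right]p^\nu ,\qquad e_u-e_d=1.\tag{2}$$

Parity exchanges $L$ and $R$. Hence the scalar correlator is described by $\Pi_++\Pi_-$ and the pseudoscalar one by $\Pi_+-\Pi_-$.

On the phenomenological side we define the couplings, in the normalization of [8,9], by

$$\mathcal L=\frac1{m_\omega}\,\partial^\alpha\omega^\beta\left(g_{a_0\omega\gamma}F_{\alpha\beta}\,a_0+g_{\omega\pi\gamma}\tilde F_{\alpha\beta}\,\pi^0\right).\tag{3}$$

The overlap amplitudes are $\langle0|j^\omega_\mu|\omega\rangle=\lambda_\omega\epsilon_\mu$, $\langle a_0|j_1|0\rangle=\lambda_{a_0}$ and $\langle\pi^0|j_{i\gamma_5}|0\rangle=\lambda_\pi$. With the signs of the couplings fixed by convention, the lowest states give

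$$\begin{aligned}\Pi_++\Pi_-&=\frac{2\lambda_\omega}{m_\omega|\langle\bar qq\rangle|}\,\frac{\lambda_{a_0}g_{a_0\omega\gamma}}{(m_\omega^2+Q_1^2)(m_{a_0}^2+Q_2^2)}+\dots,\\ \Pi_+-\Pi_-&=\frac{2\lambda_\omega}{m_\omega|\langle\bar qq\rangle|}\,\frac{\lambda_\pi g_{\omega\pi\gamma}}{(m_\omega^2+Q_1^2)(m_\pi^2+Q_2^2)}+\dots\end{aligned}\tag{4}$$

On the QCD side, massless perturbation theory conserves chirality. The expansion of $T^{P_L}_\mu$ therefore contains only operators with the chirality of $\bar qP_Lq$, so that the quark loop and the twist three amplitudes do not contribute. The twist two operators are $\bar q\sigma_{\alpha\beta}P_Lq$ with additional covariant derivatives, and their matrix elements are $F^L_{\alpha\beta}$ times powers of $q$. Since the dual of $F^L$ is proportional to $F^L$, a covariant coefficient function can produce from them only $F^L_{\mu\nu}p^\nu$. Thus *$\Pi_-$ has no twist two contribution at any order in $\alpha_s$.*

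To calculate the twist four terms we use the propagator in the background field [17], in the form given in [4]:

$$\langle T\,q(x)\bar q(0)\rangle=\frac{i\not{x}}{2\pi^2x^4}-\frac{i}{16\pi^2x^2}\int_0^1dv\left(\bar v\not{x}\sigma^{\alpha\beta}+v\,\sigma^{\alpha\beta}\not{x}\right)\mathcal G_{\alpha\beta}(vx)+\dots\tag{5}$$

Here $D_\mu=\partial_\mu-i\mathcal A_\mu$, the field strength $\mathcal G=g_sG+e_qF$ contains both the gluon and the photon, and gauge links are implied.

Let $N$ be the Dirac matrix $N_{ab}=\langle\bar q_b(x)q_a(0)\rangle_F$, multiplied by $P_L$ on both sides. Let $N_{\alpha\beta}$ be the same matrix with $\mathcal G_{\alpha\beta}(vx)$ inserted between the quarks. Because $\not{q}$ annihilates $\hat F$, their general form through twist four is

$$N=\frac{e_q\langle\bar qq\rangle}{8}\int_0^1du\,e^{-iuqx}\left\{[\chi\varphi(u)+x^2A(u)]\hat F_L+B(u)\not{x}\hat F_R\not{x}\right\},\tag{6}$$

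$$N_{\alpha\beta}=\frac{e_q\langle\bar qq\rangle}{4}\int\mathcal D\alpha\;e^{-i(\alpha_1+v\alpha_3)qx}\,n_{\alpha\beta},\qquad \mathcal D\alpha=d^3\alpha\,\delta(1-\alpha_1-\alpha_2-\alpha_3).\tag{7}$$

Here $\varphi$ is the twist two amplitude, and the magnetic susceptibility $\chi$ is positive in this convention [4]. Charge conjugation makes $\varphi$, $A$ and $B$ symmetric under $u\to\bar u$.

We need only two contractions of $n_{\alpha\beta}$, at $x^2=0$. They have the form

$$\not{x}\sigma^{\alpha\beta}n_{\alpha\beta}=\Psi\not{x}\hat F_L,\qquad \sigma^{\alpha\beta}\not{x}\,n_{\alpha\beta}=\Theta\not{x}\hat F_L+\Xi\,\hat F_R\not{x},\qquad \Theta(\alpha_1,\alpha_2)=-\Theta(\alpha_2,\alpha_1).\tag{8}$$

The matrices $\not{x}\hat F_L$ and $\hat F_R\not{x}$ are the only ones available. What has to be shown is that $\hat F_R$ is absent from the first contraction and that $\Theta$ is antisymmetric.

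For this we use two-component spinors, as is customary for higher twist operators [18], and write $q=\lambda\bar\lambda$, $x=\xi\bar\xi$, $F^L\propto\lambda\lambda$, $F^R\propto\bar\lambda\bar\lambda$. Each term of $n_{\alpha\beta}$ is a product of these spinors on the open indices, times dimensionless spinor products. Let $d$ be the number of $\lambda$'s minus the number of $\xi$'s on the open indices, and let $\bar d$ be its dotted analogue. At twist four $n_{\alpha\beta}$ has the dimension of $F$, so $d+\bar d=2$. The photon helicity requires $d-\bar d=\pm2$. Hence $(d,\bar d)=(2,0)$ for $F^L$ and $(0,2)$ for $F^R$.

The first contraction involves only $\mathcal G^L$. That operator has no dotted index, so it cannot couple to $F^R$. The second involves only $\mathcal G^R$. Its coupling to $F^L$ must have $\lambda\lambda$ on the quarks and $\bar\lambda\bar\xi$ on the field strength, which is the single structure $(q_\alpha x_\beta-q_\beta x_\alpha)^R\hat F_L/qx$. This structure is even in $x$ and belongs to the operator $\bar q\sigma_{\rho\tau}\mathcal G_{\alpha\beta}P_Lq$. Charge conjugation interchanges the quark positions in this operator without a change of sign, while $F$ changes sign. Therefore $\Theta$ is antisymmetric, which establishes Eq. (8).

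The functions $A$ and $B$ follow from the equation of motion, by the method of [4,17]. We define

$$\langle f\rangle(u)=\int\mathcal D\alpha\int_0^1dv\,f\,\delta(u-\alpha_1-v\alpha_3).$$

We move the quark from $0$ to $y$ and use the gauge $(y-x)\cdot\mathcal A(y)=0$, in which $\mathcal A_\beta(0)=-\int dv\,\bar v\,x^\alpha\mathcal G_{\alpha\beta}(vx)$. The Dirac equation and the identity $[\not{x},\sigma\cdot\mathcal G]=4ix^\alpha\gamma^\beta\mathcal G_{\alpha\beta}$ give

$$\not{\partial}_yN\big|_{y=0}=\frac14\int_0^1dv\,\bar v\left(\sigma^{\alpha\beta}\not{x}-\not{x}\sigma^{\alpha\beta}\right)N_{\alpha\beta}.\tag{9}$$

In Eq. (6), $x$ is now replaced by $x-y$ and the phase by $e^{-iq(ux+\bar uy)}$. We use $\gamma^\rho\not{x}\hat F_R\gamma_\rho=2\hat F_R\not{x}$ and $\not{q}\not{x}\hat F_R=2qx\,\hat F_R$, and integrate by parts in $u$. The left side of Eq. (9) becomes

$$-\frac{e_q\langle\bar qq\rangle}4\int_0^1 du\,e^{-iuqx}\left[A\not{x}\hat F_L+(2B+\bar uB')\hat F_R\not{x}\right],$$

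apart from a boundary term at $u=0$. Comparison with Eq. (8) gives, for $0<u<1$,

$$4A=\langle\bar v(\Psi-\Theta)\rangle,\qquad 8B+4\bar uB'=-\langle\bar v\,\Xi\rangle.\tag{10}$$

We now insert Eqs. (5)–(8) in Eq. (1). The two ways of contracting the quark fields are equal by charge conjugation. The traces and Fourier transforms needed are

$$\mathrm{tr}\,\gamma_\mu\not{x}\hat F_L=-8iF^L_{\mu\nu}x^\nu,\qquad \mathrm{tr}\,\gamma_\mu\hat F_R\not{x}=8iF^R_{\mu\nu}x^\nu,$$

$$\int d^4x\,e^{ikx}\frac{x_\nu}{x^4}=\frac{2\pi^2k_\nu}{k^2},\qquad \int d^4x\,e^{ikx}\frac{x_\nu}{x^2}=\frac{8\pi^2k_\nu}{k^4}.$$

They lead to

$$\Pi_+=\int_0^1du\left[\frac{\chi\varphi}{K}+\frac{\langle\bar v\Psi+v\Theta\rangle-4A}{K^2}\right],\qquad \Pi_-=-\int_0^1du\,\frac{\langle v\,\Xi\rangle-4B}{K^2}.\tag{11}$$

As in [9], we shall take equal Borel parameters, which selects $u=1/2$. By Eq. (10), the twist four numerator of $\Pi_+$ is just $\langle\Theta\rangle$. The substitution $\alpha_1\leftrightarrow\alpha_2$, $v\to\bar v$ shows that $\langle\Theta\rangle(\bar u)=-\langle\Theta\rangle(u)$. Hence *the twist four part of $\Pi_+$ vanishes at $u=1/2$, whatever the shapes of the amplitudes.* This cancellation is lost if only two-particle terms are kept.

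In $\Pi_-$ we use $B'(1/2)=0$ in Eq. (10). The entire twist four correction is then the single number

$$w\equiv\big[\langle v\,\Xi\rangle-4B\big]_{u=1/2}=\frac12\big\langle(1+v)\,\Xi\big\rangle\big|_{u=1/2}.\tag{12}$$

The photon part of $\mathcal G$ can be treated exactly. On the light cone $\langle\bar q(x)q(0)\rangle=\langle\bar qq\rangle$, so this part is $n_{\alpha\beta}=\delta(\alpha_1)\delta(\alpha_2)F_{\alpha\beta}P_L$, that is, $\Xi=\delta(\alpha_1)\delta(\alpha_2)$. It solves the second of Eqs. (10) on its own, with the symmetric function $B=-u\bar u/4$. Denoting the gluon part by $\Xi_g$, we find

$$w=\frac34+\frac12\int_0^{1/2}\!d\alpha_1\int_0^{1/2}\!d\alpha_2\;\frac{\alpha_3+\frac12-\alpha_1}{\alpha_3^2}\;\Xi_g .\tag{13}$$

We turn to the radiative correction, which multiplies the twist two integrand in Eq. (11) by $1+a_sC$, where $a_s=\alpha_sC_F/4\pi$. By the chirality argument above, $C$ is the same as in the pseudoscalar correlator treated in [11]. We rederive it in a form suited to the double Borel transformation. We use Feynman gauge in $D=4-2\epsilon$ dimensions, on-shell partons with momenta $uq$ and $\bar uq$, and an index $\mu$ transverse to $p$ and $q$.

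Consider the vector ($i=1$) and scalar ($i=2$) vertex graphs. Let $y_1,y_2,y_3$ be the Feynman parameters of the hard quark, the collinear quark and the gluon, and let $\Delta=y_1(y_3K+y_2Q_i^2)$. After the shift of the loop momentum $\ell$ and use of the Dirac equation, the numerator is the tree structure times

$$c_i^2\ell^2/D+c_i\Delta+2y_3(Q_i^2-K),\qquad c_1=D-2,\quad c_2=D .$$

Therefore

$$C_i=\Gamma(1+\epsilon)\int dy_1dy_2\left(\frac{\mu^2}{\Delta}\right)^{\epsilon}\left[\frac{c_i^2}{2\epsilon}-c_i-\frac{2y_3(Q_i^2-K)}{\Delta}\right].\tag{14}$$

We set $y_2=\bar y_1t$, integrate over $y_1$, and integrate the last term by parts in $t$. With $L=\ln(K/\mu^2)$ and $L_i=\ln[(\bar tK+tQ_i^2)/\mu^2]$, the $\overline{\rm MS}$ results are

$$C_1=-1-2L+L^2+\int_0^1dt\,(L_1-L_1^2),\qquad C_2=2-2L+L^2-\int_0^1dt\,(2L_2+L_2^2).$$

The self-energy of the hard quark adds $L-1$. The box graph carries the factor $\gamma^\alpha\hat F\gamma_\alpha=(D-4)\hat F$. Its only divergence is a simple collinear pole multiplying $\not{\ell}_\perp\hat F\not{\ell}_\perp$, whose angular average gives a second factor $D-4$, so the box vanishes. The sum is

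$$C=2L^2-3L-\int_0^1dt\left(L_1^2+L_2^2-L_1+2L_2\right).\tag{15}$$

We perform the double Borel transformation with $M_1^2=M_2^2=2M^2$. A pair of states with squared masses $s_1,s_2$ then has the weight $e^{-s/M^2}$, where $s=(s_1+s_2)/2$. The exponential representation of $K^{-1-\eta}$ gives

$$\int_0^1du\,\frac{f(u)}{K^{1+\eta}}\;\to\;\frac{f(\frac12)\,(M^2)^{1-\eta}}{\Gamma(1+\eta)}=\int_0^\infty ds\,e^{-s/M^2}\frac{f(\frac12)\,s^{-\eta}}{\Gamma(1+\eta)\Gamma(1-\eta)}.\tag{16}$$

At twist four $\eta=1$, and the density in $s$ becomes $f(\frac12)\delta(s)$.

The logarithms in Eq. (15) are generated by derivatives in $\eta$ at $\eta=0$. Combining two denominators with a Feynman parameter $\beta$ and putting $r=\beta t$, we have

$$\int_0^1\frac{dt}{K(\bar tK+tQ_i^2)^\eta}=\frac{\eta}{1-\eta}\int_0^1dr\,\frac{r^{\eta-1}-1}{(\bar rK+rQ_i^2)^{1+\eta}}.\tag{17}$$

The last denominator is again $K$, with $u$ replaced by $\bar ru$ for $i=1$ and by $u+r\bar u$ for $i=2$. After integration with $\varphi(u)$, Eq. (16) therefore applies. For both values of $i$, $f(\frac12)$ is replaced by

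$$\frac{\eta}{1-\eta}\int_0^{1/2}\!dr\,(r^{\eta-1}-1)H(r)=\varphi(\tfrac12)+f_1\eta+\tfrac12f_2\eta^2+\dots,\qquad H(r)=\frac1{\bar r}\,\varphi\Big(\frac1{2\bar r}\Big).$$

Since $H(\frac12)=\varphi(1)=0$, integration by parts gives

$$f_1=\varphi(\tfrac12)-\int_0^{1/2}\!dr\,(H+H'\ln r),\qquad f_2=2f_1-\int_0^{1/2}\!dr\,H'\ln^2r .\tag{18}$$

With $l=\ln(s/\mu^2)$, the terms $L_i$ and $L_i^2$ thus have the densities $\varphi(\frac12)l-f_1$ and $\varphi(\frac12)(l^2-\pi^2/3)-2f_1l+f_2$. For $L$ and $L^2$ one sets $f_1=f_2=0$. Equation (15) then yields the twist two density

$$\rho(s)=\chi\left\{\varphi(\tfrac12)+a_s\left[4\big(\varphi(\tfrac12)-f_1\big)\ln\frac{\mu^2}{s}+f_1-2f_2\right]\right\}.\tag{19}$$

We subtract the higher states by quark–hadron duality for $s>s_0$, which corresponds to the triangular duality region used in [13]. With $\Phi(s_0)=\int_0^{s_0}ds\,\rho(s)\,e^{-s/M^2}$, the sum rules are

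$$g_{a_0\omega\gamma}=\frac{m_\omega|\langle\bar qq\rangle|}{2\lambda_\omega\lambda_{a_0}}\;e^{(m_\omega^2+m_{a_0}^2)/2M^2}\,\big[\Phi(s_0)-w\big],\tag{20}$$

$$g_{\omega\pi\gamma}=\frac{m_\omega|\langle\bar qq\rangle|}{2\lambda_\omega\lambda_\pi}\;e^{(m_\omega^2+m_\pi^2)/2M^2}\,\big[\Phi(s_0^\pi)+w\big].\tag{21}$$

Taking their difference, we obtain the sum rule for $\Pi_-$:

$$\lambda_{a_0}g_{a_0\omega\gamma}\,e^{-m_{a_0}^2/2M^2}=\lambda_\pi g_{\omega\pi\gamma}\,e^{-m_\pi^2/2M^2}+\frac{m_\omega|\langle\bar qq\rangle|}{2\lambda_\omega}\,e^{m_\omega^2/2M^2}\left[\int_{s_0^\pi}^{s_0}\!ds\,\rho(s)\,e^{-s/M^2}-2w\right].\tag{22}$$

The twist two amplitude enters Eq. (22) only through the interval between the two thresholds. The magnitude of $g_{\omega\pi\gamma}$ can be taken from experiment, and Eq. (21) fixes its sign to be positive.

For the numerical evaluation we use the conformal expansions of [4]. At twist two, $\varphi=6u\bar u\,[1+\varphi_2C_2^{3/2}(2u-1)]$. In terms of $z=1/\bar r$, the two terms have $H/H(0)=2z^2-z^3$ and $-8z^2+24z^3-20z^4+5z^5$. Equation (18) gives, respectively,

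$$\frac{(f_1,f_2)}{H(0)}=\Big(0,\;1-\frac{\pi^2}6\Big)\quad\text{and}\quad\Big(-\frac56,\;\frac94-\frac{\pi^2}6\Big),$$

so that

$$\rho(s)=\frac32\chi\left\{1+a_s\Big(4\ln\frac{\mu^2}s+\frac{\pi^2}3-2\Big)-\frac32\varphi_2\Big[1+a_s\Big(\frac{22}3\ln\frac{\mu^2}s+\frac{\pi^2}3-\frac{16}3\Big)\Big]\right\}.\tag{23}$$

The logarithms provide a check. Scale independence of the couplings requires their coefficients to be $3+\gamma_n/C_F$, where $3$ comes from the scalar current and $\gamma_n/C_F=1$ and $13/3$ are the known twist two anomalous dimensions for $n=0$ and $2$ [4]. Both values are reproduced.

At twist four, through next-to-leading conformal spin, the amplitudes of [4] (listed also in [12]) contain the parameters $\kappa,\kappa^+,\zeta_1,\zeta_1^+,\zeta_2,\zeta_2^+$, subject to one linear constraint. The part of $\Xi_g$ symmetric in $\alpha_1\leftrightarrow\alpha_2$ is their $S+\tilde S$, and the antisymmetric part is $\pm(T_4-T_2)$. The sign is fixed by the factor $\not{x}$ in Eq. (8), which selects conformal spin one for the field $q(0)$. Thus $\Xi_g=120\,\alpha_2\alpha_3^2\,[\kappa^++\zeta_1^+(1-2\alpha_3)]$. In Eq. (13) the $\zeta_1^+$ term integrates to zero, and

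$$w=\frac34+\frac52\,\kappa^+ .\tag{24}$$

The standard estimate is $\kappa^+=0$ [4,12]. We allow $\pm0.1$ for it and for the higher conformal waves, so that $w=0.75\pm0.25$. This error is our own assignment. Truncating the conformal expansion of the photon term as well, as is done in [12], would replace its exact value $3/4$ by $5/4$.

At $\mu=1$ GeV we take $\alpha_s=0.47$, $\chi=3.15\pm0.30\ {\rm GeV}^{-2}$ and $\varphi_2=0.07\pm0.07$ [4,12], and $\langle\bar qq\rangle=-0.0150\pm0.0015\ {\rm GeV}^3$. The hadronic inputs are $m_\omega=0.783$ GeV, $m_{a_0}=0.98$ GeV, $\lambda_\omega=0.108\ {\rm GeV}^2$ [8], and $\lambda_\pi=|\langle\bar qq\rangle|/F_\pi$ with $F_\pi=92.2$ MeV. The scalar decay constant $\bar f_{a_0}\simeq0.37$ GeV of [19] gives $\lambda_{a_0}=m_{a_0}\bar f_{a_0}/\sqrt2\simeq0.26\ {\rm GeV}^2$. We use $\lambda_{a_0}=0.25\pm0.04\ {\rm GeV}^2$, which also covers the value $0.21\ {\rm GeV}^2$ of [8]. The measured width $\Gamma(\omega\to\pi^0\gamma)=\alpha\,g_{\omega\pi\gamma}^2E_\gamma^3/3m_\omega^2\simeq0.725$ MeV [20] gives $g_{\omega\pi\gamma}=1.83$.

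With these values and in GeV units, $\rho=4.583-0.761\ln s$, and

$$\Phi(s_0)=M^2\left[(4.583-0.761\ln s_0)\big(1-e^{-s_0/M^2}\big)+0.761\int_0^{s_0/M^2}\frac{1-e^{-t}}{t}\,dt\right].\tag{25}$$

We put $s_0^\pi=1.00\pm0.15\ {\rm GeV}^2$, the position of the first omitted pair of resonances, $\omega(1420)$–$\pi$. In the scalar channel we put $s_0=1.7\pm0.3\ {\rm GeV}^2$, which spans the range from $\omega$–$a_0(1450)$ to $\omega(1420)$–$a_0(1450)$. At $M^2=1.2\ {\rm GeV}^2$ this gives $\Phi(s_0^\pi)=3.74$ and $\Phi(s_0)=4.75$. Table 1 follows by direct substitution. At fixed threshold, the couplings change by at most about 5% across the Borel window of [9].

**Table 1.** The couplings as functions of $M^2$. The three entries for $g_{a_0\omega\gamma}$ correspond to $s_0=1.4,\ 1.7,\ 2.0\ {\rm GeV}^2$.

| $M^2$ (GeV²) | $g_{\omega\pi\gamma}$, Eq. (21) | $g_{a_0\omega\gamma}$, Eq. (20) | $g_{a_0\omega\gamma}$, Eq. (22) |
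|---|---|---|---|
| 1.0 | 1.95 | 1.57, 1.70, 1.80 | 1.45, 1.57, 1.67 |
| 1.2 | 1.95 | 1.53, 1.67, 1.79 | 1.41, 1.55, 1.67 |
| 1.4 | 1.95 | 1.50, 1.66, 1.78 | 1.38, 1.54, 1.67 |

The pion channel tests the calculation against data. Equation (21) gives $g_{\omega\pi\gamma}=1.95\pm0.30$, to be compared with the measured $1.83$. Without the radiative and twist four terms, the same inputs would give $1.25$.

In the scalar channel, Eq. (20) gives $g_{a_0\omega\gamma}=1.67\pm0.46$. We prefer Eq. (22), in which the error from $\chi$ and $\varphi_2$ falls from $0.30$ to $0.06$. At $M^2=1.2\ {\rm GeV}^2$ it gives

$$\lambda_{a_0}g_{a_0\omega\gamma}=0.39\pm0.09\ {\rm GeV}^2,\qquad g_{a_0\omega\gamma}=1.55\pm0.44 .\tag{26}$$

For a narrow $a_0$ the corresponding width is

$$\Gamma(a_0\to\omega\gamma)=\frac{\alpha\,g_{a_0\omega\gamma}^2m_{a_0}^3}{8m_\omega^2}\Big(1-\frac{m_\omega^2}{m_{a_0}^2}\Big)^3=160^{+100}_{-80}\ {\rm keV}.\tag{27}$$

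This agrees with the quark loop estimate of [5]. The coupling quoted in [9] would give 440 keV.

Equation (20) reduces to the sum rule of [9] if the $O(\alpha_s)$ term is dropped and $-w$ is replaced by the term $4g_1(\frac12)=\frac18$ used there. With the inputs of [9], the bracket changes from $4.60+0.13$ to $4.60+0.98-0.75$. The two corrections are each about 20%. They nearly cancel for the $a_0$, whereas they add for the pion. Both brackets give $g_{a_0\omega\gamma}\simeq2.2$, and we do not reproduce the value $2.57$ from the printed formula. The further decrease to Eq. (26) comes from the inputs $\lambda_{a_0}$, $\varphi_2$ and $s_0$, and from the use of the pion data. Rescaling $j^\omega_\mu$ by $1/3$, as suggested in [9], cannot bring the result into agreement with [8], because $\lambda_\omega$ is rescaled by the same factor.

The error on $g_{a_0\omega\gamma}$ in Eq. (26) is the sum in quadrature of $0.25$ from $\lambda_{a_0}$, $0.21$ from $w$, $0.16$ from the condensate, $0.14$ from an 8% allowance for experimental and chiral corrections to the pion term, $0.13$ from each threshold, $0.06$ from the twist two parameters and $0.02$ from $M^2$. It exceeds the error quoted in [9], which did not include the uncertainty of $\lambda_{a_0}$. That uncertainty alone would contribute $\pm0.6$ there.

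We have not calculated the quark mass terms, the twist six terms or the $O(\alpha_s)$ correction at twist four. The QCD results, Eqs. (11)–(19), make no assumption about the nature of the $a_0(980)$. Equations (26) and (27) assume duality and, like the earlier sum rules [8,9], that the $\omega$–$a_0(980)$ pair dominates below $s_0$. A measured width of a few keV, as expected for a $K\bar K$ molecule [5], would show that this assumption fails.
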